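# Independent sets in graphs with no induced union of cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucić, Chudnovsky and Codsi proved that an $n$-vertex graph with independence number $\alpha$ and no induced $bK_a$ has at most $n^{O(1)}\alpha^{O(\alpha)}$ independent sets. Their exponent of $n$ is roughly $(32ab)^b$. For $a\ge3$ we prove the bound
$$n^{a(b-1)+o(1)}\,\alpha^{(a-5/2)\alpha}.$$
We show that both exponents are optimal up to absolute constant factors, even if only maximum independent sets are counted. In particular, triangle-free graphs can have $\alpha^{\Omega(\alpha)}$ maximum independent sets. This answers a question of Bucić, Chudnovsky and Codsi in the negative.

## 1. Introduction

Let $i(G)$ be the number of independent sets of a graph $G$, including the empty set, and let $\alpha(G)$ be its independence number. A graph is *$H$-free* if it has no induced copy of $H$. We write $N[S]$ for the closed neighbourhood of a set $S$. Logarithms are natural unless a base is shown.

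### Previous results

Bucić, Chudnovsky and Codsi [4] proved that every $bK_a$-free $n$-vertex graph $G$ with $\alpha(G)=\alpha$ satisfies
$$i(G)\le n^{C}\alpha^{2a\alpha},\qquad C=(b-1)2^{b-1}(16ab)^b .$$
They remark that their argument also gives $n^{O(1)}\alpha^{(1+o(1))a\alpha}$. In a class with $\chi$-bounding function $f$ they state the bound $n^{O(1)}2^{(1+o(1))f(a)\alpha}$. They ask for the optimal exponents. They also ask whether every triangle-free graph has at most $2^{O(\alpha)}$ *maximum* independent sets. I know of no later improvement of these bounds and no answer to this question.

Related work concerns containers. For $a=2$ there are only polynomially many maximal independent sets [3]. Chudnovsky, E S and Lokshtanov [5] covered the independent sets of a $bK_a$-free graph by quasi-polynomially many sets of polylogarithmic clique number. Results of Nikabadi and Rzążewski [11] and of Galby, de Lima, Munaro and Nikabadi [8] give a cover by $n^{O(\log n)}$ sets that are $K_a$-free.

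### New results

Throughout, $H$ is a disjoint union of cliques:
$$H=K_{a_1}+\dots+K_{a_b},\qquad 1\le a_1\le\dots\le a_b=a,\qquad s=|V(H)|-a,$$
where $a,b\ge2$. For $H=bK_a$ we have $s=a(b-1)$.

**Theorem 1.** *Let $a\ge3$ and $\varepsilon>0$. Every $H$-free $n$-vertex graph $G$ with independence number $\alpha$ satisfies*
$$i(G)\le C_{H,\varepsilon}\,n^{s+\varepsilon}\,\alpha^{(a-5/2)\alpha}\qquad\text{and}\qquad i(G)\le C_H\,n^{s}\,\alpha^{(a-2)\alpha}.$$

**Theorem 2.** *There is an absolute constant $c>0$ for which the following hold.*

1. *For every $a\ge3$ and all $\alpha\ge\alpha_0(a)$, some $K_a$-free graph with independence number $\alpha$ has at least $\alpha^{ca\alpha}$ maximum independent sets.*
2. *For every $H$ and all large $n$, some $H$-free $n$-vertex graph with independence number $\lceil (s+1)/2\rceil$ has $\Omega_H(n^{(s+2)/4})$ maximum independent sets.*
3. *For $a\ge3$, $b\ge2$, $\alpha\ge\alpha_0(a,b)$ and $n\ge\alpha^a$, some $bK_a$-free $n$-vertex graph with independence number $\alpha$ has at least $n^{a(b-1)/4}\alpha^{ca\alpha}$ maximum independent sets.*

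Part 1 with $a=3$ answers the question from [4]. In the range of part 3, the largest possible number of independent sets is therefore
$$\exp\Theta\big(a(b-1)\log n+a\alpha\log\alpha\big),$$
with absolute implied constants, and the same holds for maximum independent sets. The exact optimal exponents remain open. Section 7 shows that lowering the exponent $a-5/2$ at $a=3$ would improve Shearer's bound on the Ramsey number $R(3,k)$.

Theorem 1 rests on two further results. Following [4], call a graph *$(M,a)$-cliquey* if every set of $M$ vertices contains a $K_a$.

**Theorem 3.** *Let $G$ be an $H$-free, $(M,a)$-cliquey graph on $n\ge3$ vertices. There is a family of at most $n^s(M\log n)^{C_H\log M}$ vertex sets, each inducing a $K_a$-free graph, such that every independent set of $G$ lies in one of them.*

Taking $M=n+1$ recovers the bound $n^{O(\log n)}$ for these graphs. For $\alpha\ge2$, Ramsey's theorem gives the bound $n^s(\alpha\log n)^{O(\log\alpha)}$.

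**Theorem 4.** *Let $D,\alpha\ge1$ be integers and let $N\ge D\alpha$. Suppose $G$ has at most $N$ vertices, $\alpha(G)\le\alpha$, and every edge lies in fewer than $D$ triangles. Then*
$$i(G)\le\left(e^3ND/\alpha\right)^{\alpha/2}.$$

For triangle-free graphs we may take $D=1$, and the bound is essentially the square root of the trivial bound $(eN/\alpha)^\alpha$.

We also improve the $\chi$-bounded theorem of [4]. The base of the exponential becomes linear, rather than exponential, in the number of colours.

**Corollary 5.** *Let $G$ be an $H$-free $n$-vertex graph with independence number $\alpha\ge2$, all of whose $K_a$-free induced subgraphs are $g$-colourable. Then, for every $\varepsilon>0$,*
$$i(G)\le C_\varepsilon\, n^{s+\varepsilon}\,e^{O_{H,g}(\log^2\alpha)}\,(g+1)^\alpha .$$

For perfect graphs we may take $g=a-1$. The graph $\alpha K_{a-1}$ shows that the resulting base $a$ is optimal.

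We use the Erdős–Szekeres bound and the Ajtai–Komlós–Szemerédi bound [1] in the following weak forms:
$$R(j,\alpha+1)\le(\alpha+1)^{j-1}\quad(j\ge1),\qquad R(a,\alpha+1)=O_a\!\left(\frac{\alpha^{a-1}}{\log\alpha}\right)\quad(a\ge3,\ \alpha\ge2).\tag{1}$$

## 2. Independent sets of a given size

Let $t_k(G)$ be the number of ordered $k$-tuples of distinct, pairwise non-adjacent vertices, with $t_0(G)=1$. In the next lemma we also allow $b=1$, in which case $s=0$.

**Lemma 6.** *Let $n\ge1$, and let $G$ be an $H$-free, $(M,a)$-cliquey graph with at most $n$ vertices. Then for all $k\ge0$,*
$$t_k(G)\le n^s(k+1)^{b-1}M^k .$$

*Proof.* We use induction on $b$. The claim is trivial if $k=0$ or $|V(G)|<M$, and this covers $b=1$. So assume $b\ge2$, $k\ge1$ and $|V(G)|\ge M$.

Every vertex set $A$ with $|A|\ge M$ contains at least $|A|-M+1\ge|A|/M$ copies of $K_{a_1}$. Indeed, deleting one vertex from each copy leaves a $K_a$-free set, which has at most $M-1$ vertices.

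For a tuple $(x_1,\dots,x_k)$ counted by $t_k(G)$, put $A_i=V(G)\setminus N[\{x_1,\dots,x_i\}]$, so that $x_{i+1}\in A_i$. Let $j\in\{0,\dots,k-1\}$ be the largest index with $|A_j|\ge M$. The number of tuples with a given value of $j$ is at most
$$M^{k-j-1}\sum_{(x_1,\dots,x_j):\,|A_j|\ge M}|A_j|\ \le\ M^{k-j}\sum_{Q}t_j(G-N[Q]).$$
Here the first sum is over independent $j$-tuples, and $Q$ ranges over the copies of $K_{a_1}$ in $G$. The inequality follows from the previous paragraph, because $Q\subseteq A_j$ exactly when $x_1,\dots,x_j\notin N[Q]$.

There are at most $n^{a_1}$ choices of $Q$, and each $G-N[Q]$ is $(K_{a_2}+\dots+K_{a_b})$-free. By induction the right side is at most $n^s(j+1)^{b-2}M^k$. Summing over $j$ completes the proof. ∎

Since $a\ge2$, we have $M>\alpha=\alpha(G)$. Hence
$$i(G)\le n^s(\alpha+1)^{b-1}\sum_{k\le\alpha}\frac{M^k}{k!}\le n^s(\alpha+1)^{b-1}\left(\frac{eM}{\alpha}\right)^{\alpha}.\tag{2}$$

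## 3. Containers

We use fingerprints, as in the method of Kleitman and Winston [10]. The first estimate in (3) below is the kind of branching estimate used in [8, 11]. The second makes the fingerprints much smaller, and Lemma 6 then counts them.

*Proof of Theorem 3.* The graph $G$ is $bK_a$-free, since $H$ is an induced subgraph of $bK_a$. Put $h=ab$. For $U\subseteq V(G)$, let $\Phi_j(U)$ be the number of subsets of $U$ inducing $jK_a$.

Suppose $U$ contains a $K_a$. Its *level* is the largest $j$ with $\Phi_j(U)>0$, so $1\le j\le b-1$. Its *pivot* is the vertex $v\in U$ minimising $\Phi_j(U\setminus N[v])$, with ties broken by a fixed order. We claim that the pivot satisfies
$$\Phi_j(U\setminus N[v])\le\min\left\{\left(1-\tfrac1a\right)\Phi_j(U),\ M\,\Phi_j(U)^{1-1/h}\right\}.\tag{3}$$

For the first bound, fix a copy $Q\subseteq U$ of $K_a$. By the maximality of $j$, every induced $jK_a$ in $U$ meets $N[Q]$. So for some $u\in Q$, the set $N[u]$ meets at least a $1/a$ fraction of them.

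For the second bound, let $X$ range over the subsets of $U$ inducing $jK_a$. Each $U\setminus N[X]$ is $K_a$-free, so
$$\sum_{u\in U}\Phi_j(U\setminus N[u])=\sum_X|U\setminus N[X]|\le M\,\Phi_j(U).$$
Now divide by $|U|\ge\Phi_j(U)^{1/h}$. This proves (3).

Given an independent set $I$, start with $U=V(G)$ and $S=\emptyset$. While $U$ contains a $K_a$, let $v$ be its pivot and do the following.

- If $v\notin I$, delete $v$ from $U$.
- If $v\in I$, add $v$ to $S$ and delete $N[v]$ from $U$. Call this step a *selection*.

Throughout, $S\subseteq I\subseteq S\cup U$ and $U\cap N[S]=\emptyset$. The final set $S\cup U$ therefore contains $I$ and is $K_a$-free. It is determined by the final $S$, because running the procedure on $S$ in place of $I$ gives the same steps.

It remains to count the possible sets $S$. The level never increases. While it equals $j$, the quantity $x=\log\Phi_j(U)$ lies in $[0,h\log n]$ and does not increase. By (3), a selection that preserves the level replaces $x$ by at most
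$$\min\{x-1/a,\ (1-1/h)x+\log M\}.$$
After $\lceil h\log\log n\rceil$ such selections we have $x\le h(1+\log M)$, so at most $ah(1+\log M)$ more can follow. At most one further selection ends the level.

Summing over the levels gives $|S|\le K$ for an integer $K=O_H(\log M+\log\log n)$. By Lemma 6, and since $M\ge2$, the number of choices for $S$ is at most $n^s(K+1)^bM^K\le n^sM^{(b+1)K}$. ∎

We have $(\log n)^{C\log M}\le\exp\big(C^2\log^2M+(\log\log n)^2\big)$. So under the hypotheses of Theorem 3, for every $\varepsilon>0$,
$$i(G)\le C_\varepsilon\, n^{s+\varepsilon}\,e^{O_H(\log^2M)}\cdot\max\{i(G[U]):G[U]\text{ is }K_a\text{-free}\}.\tag{4}$$

*Proof of Corollary 5.* We may assume $n\ge3$. Every $K_a$-free induced subgraph has at most $g\alpha$ vertices, so we may take $M=g\alpha+1$. By Zykov's theorem (see [13, Proposition 9]), a graph with at most $N$ vertices and independence number at most $\alpha$ has at most $(1+N/\alpha)^\alpha$ independent sets. Apply this with $N=g\alpha$ in (4). ∎

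## 4. Graphs with few triangles on each edge

We bound from below the variance of the size of a random independent set in the hard-core model, and then integrate. Step 2 adapts the local argument of Davies, Jenssen, Perkins and Roberts [6]. Variance bounds in this model were also studied by Davies, Sandhu and Tan [7].

*Proof of Theorem 4.* We may assume that $G$ has a vertex. For $\lambda>0$ and a graph $J$, let $Z_J=Z_J(\lambda)=\sum_I\lambda^{|I|}$, summed over the independent sets of $J$. Choose an independent set $I$ of $G$ with probability $\lambda^{|I|}/Z_G$, and let $F=F(I)=V(G)\setminus N[I]$. Define
$$\mu=\mathbb E|I|,\qquad \phi=\mathbb E|F|,\qquad \bar d=\frac1\phi\,\mathbb E\sum_{v\in F}|N(v)\cap F|,\qquad W=\log\frac N\phi\ge0 .$$

**Step 1: a variance bound.** Put $f(I)=|I|-\lambda|F(I)|$. For any function $g$ on independent sets, double counting gives
$$\mathbb E\big[|I|\,g(I)\big]=\lambda\,\mathbb E\sum_{v\in F}g(I\cup\{v\}).$$
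Hence
$$\mathbb E[fg]=\lambda\,\mathbb E\sum_{v\in F}\big(g(I\cup\{v\})-g(I)\big).$$
We apply this identity three times.

- With $g=1$ it gives $\mathbb Ef=0$, that is, $\mu=\lambda\phi$.
- With $g=|I|$ it gives $\operatorname{Cov}(f,|I|)=\mu$.
- With $g=f$ the increment is $1+\lambda(1+|N(v)\cap F|)$, so $\mathbb Ef^2=\mu(1+\lambda+\lambda\bar d)$.

By Cauchy–Schwarz,
$$\operatorname{Var}|I|\ge\frac{\mu}{1+\lambda+\lambda\bar d}.\tag{5}$$

**Step 2: bounding $\bar d$.** Let $J$ have maximum degree at most $D-1$, and let $u\in V(J)$. Then $Z_J\le(1+\lambda)^DZ_{J-N[u]}$, so
$$\frac{Z_{J-u}}{Z_J}=1-\lambda\frac{Z_{J-N[u]}}{Z_J}\le\exp(-\lambda e^{-D\lambda}).$$
By induction, $Z_J\ge\exp(\lambda e^{-D\lambda}|V(J)|)$. This applies whenever $J$ is induced by a subset of a neighbourhood in $G$.

Fix a vertex $v$. Consider pairs of independent sets $(I,I')$ with $v\in F(I)$ and $I'\subseteq N(v)\cap F(I)$. The union $I\cup I'$ is independent. It determines the pair, since $I'=(I\cup I')\cap N(v)$. Therefore
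$$\mathbb E\big[\mathbf 1_{v\in F}\,Z_{G[N(v)\cap F]}\big]\le1 .$$
Summing over $v$ and using Jensen's inequality gives
$$N\ge\mathbb E\sum_{v\in F}\exp\big(\lambda e^{-D\lambda}|N(v)\cap F|\big)\ge\phi\exp\big(\lambda e^{-D\lambda}\bar d\big).$$
Thus $\lambda\bar d\le e^{D\lambda}W$. Since also $1+\lambda\le e^{D\lambda}$, inequality (5) yields
$$(1+W)\operatorname{Var}|I|\ge\mu e^{-D\lambda}.\tag{6}$$

**Step 3: integration.** Let $\partial$ denote $\lambda\,\frac{d}{d\lambda}$. Then $\partial\log Z_G=\mu$ and $\partial\mu=\operatorname{Var}|I|$. Since $W=\log(\lambda N/\mu)$, we also have $\partial W=1-\partial\mu/\mu$.

Put $\Psi=\mu(1+W/2)$. By (6) and $\mu\le\alpha$,
$$\partial\Psi=\frac{\mu+(1+W)\,\partial\mu}{2}\ge\frac\mu2\left(1+e^{-D\lambda}\right)\ge\mu-\frac{D\alpha\lambda}{2}.$$
So $\log Z_G-\Psi-D\alpha\lambda/2$ is non-increasing in $\lambda$. It tends to $0$ as $\lambda\to0$, because $\mu\to0$ and $\phi\to|V(G)|$. At $\lambda=1/D$ we obtain
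$$\log Z_G(1/D)\le\frac\mu2\log\frac{e^2N}{D\mu}+\frac\alpha2\le\frac\alpha2\log\frac{e^3N}{D\alpha}.$$
The last step holds because $x\mapsto x\log(e^2N/(Dx))$ is increasing on $(0,N/D]$ and $\mu\le\alpha\le N/D$. Finally, $i(G)\le D^\alpha Z_G(1/D)$. ∎

*Proof of Theorem 1.* If $\alpha=1$ then $i(G)=n+1$, so we may assume $\alpha\ge2$ and $n\ge3$. Take $M=R(a,\alpha+1)$. By (1) and (2),
$$i(G)\le n^s\alpha^{(a-2)\alpha}\cdot(\alpha+1)^{b-1}\big(O_a(1)/\log\alpha\big)^\alpha .$$
The product of the last two factors is $O_H(1)$. This proves the second bound.

For the first bound, let $G[U]$ be $K_a$-free. In this graph, the common neighbourhood of any edge is $K_{a-2}$-free. By (1), every edge therefore lies in fewer than $D=(\alpha+1)^{a-3}$ triangles. Apply Theorem 4 with $N=\max\{M,D\alpha\}=O_a(\alpha^{a-1}/\log\alpha)$ to get
$$i(G[U])\le\alpha^{(a-5/2)\alpha}\big(O_a(1)/\log\alpha\big)^{\alpha/2}.$$
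Substitute this in (4), and note that $e^{O_H(\log^2\alpha)}(O_a(1)/\log\alpha)^{\alpha/2}=O_H(1)$. ∎

## 5. Many maximum independent sets

The perfect matchings of a uniform hypergraph are maximum independent sets of its intersection graph, but that graph has large cliques. Taking a tensor product with a fixed triangle-free expander removes all triangles, at the cost of creating larger independent sets. We destroy those by adding a blow-up of a sparse random graph.

### 5.1 A deterministic construction

Put $\eta=2^{-18}$. Fix a triangle-free $d$-regular graph $\Gamma$, with $d\ge1$, whose eigenvalues other than the largest all have absolute value at most $\eta d$. Such a graph exists: Alon [2] constructed triangle-free regular graphs of arbitrarily large order $r$, with degree $\Theta(r^{2/3})$ and all other eigenvalues $O(r^{1/3})$ in absolute value. Let $r=|V(\Gamma)|$, which is an absolute constant.

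For nonempty $A\subseteq V(\Gamma)$, let $\Gamma(A)$ be the set of vertices with a neighbour in $A$. The adjacency matrix maps $\mathbf 1_A$ to a vector supported on $\Gamma(A)$. This vector has sum $d|A|$ and squared norm at most $d^2(|A|^2/r+\eta^2|A|)$. Cauchy–Schwarz gives Tanner's bound $|\Gamma(A)|\ge|A|/(|A|/r+\eta^2)$. In particular,
$$|\Gamma(A)|\ge\frac{|A|}{2\eta}\ \text{ if }|A|\le\eta r,\qquad|\Gamma(A)|>(1-\eta)r\ \text{ if }|A|>\eta r.\tag{7}$$

Let $e_1,\dots,e_N$ be $\ell$-element subsets of a set $T$ of size $\ell m$.

- Let $L$ be the graph on $[N]$ in which distinct $x,y$ are adjacent if $e_x\cap e_y\ne\emptyset$.
- Call $P\subseteq[N]$ a *perfect matching* if $|P|=m$ and $P$ is independent in $L$.
- Call $Y\subseteq[N]$ *expanding* if $\left|\bigcup_{y\in Y}e_y\right|\ge2\eta\ell|Y|$.

Given another graph $B$ on $[N]$, define a graph $G_B$ on $[N]\times V(\Gamma)$ by
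$$(x,u)\sim(y,v)\iff xy\in E(B)\ \text{ or }\ \big(xy\in E(L)\text{ and }uv\in E(\Gamma)\big).$$

**Lemma 7.** *Suppose every independent set of $B$ is expanding. Then $\alpha(G_B)\le rm$. Consequently, every perfect matching $P$ that is independent in $B$ gives a maximum independent set $P\times V(\Gamma)$ of $G_B$.*

*Proof.* Let $I$ be independent in $G_B$, and put $I_x=\{u:(x,u)\in I\}$. Call $x$ *heavy* if $|I_x|>\eta r$, and *light* if $0<|I_x|\le\eta r$. If $xy\in E(L)$ and $I_y\neq\emptyset$, then $I_x\cap\Gamma(I_y)=\emptyset$. By (7), the sets $e_x$ with $x$ heavy are therefore pairwise disjoint.

For $t\in T$, let $w(t)=|I_x|$ if $t\in e_x$ for a heavy $x$, and let $w(t)=0$ otherwise. Let $z(t)$ be the maximum of $|I_y|$ over light $y$ with $t\in e_y$, or $0$ if there is no such $y$. Then
$$w(t)+\frac{z(t)}{2\eta}\le r.\tag{8}$$
This is clear if $z(t)=0$. Otherwise, take a light $y$ attaining $z(t)$. We have $w(t)+|\Gamma(I_y)|\le r$, and (7) gives (8).

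For $i\ge1$, the set $Y_i=\{y\text{ light}:|I_y|\ge i\}$ is independent in $B$, and hence expanding. Thus
$$\sum_{t\in T}z(t)=\sum_{i\ge1}\Big|\bigcup_{y\in Y_i}e_y\Big|\ge2\eta\ell\sum_{i\ge1}|Y_i|=2\eta\ell\sum_{y\text{ light}}|I_y| .$$
Also $\sum_tw(t)=\ell\sum_{x\text{ heavy}}|I_x|$. Summing (8) over $T$ now gives $\ell|I|\le r\ell m$.

Finally, $P\times V(\Gamma)$ is independent in $G_B$ and has size $rm$. ∎

### 5.2 Choosing the hypergraph

Fix $a$ with $a=3$ or $a\ge10$, and let $m$ be sufficiently large in terms of $a$. Put
$$\ell=\Big\lfloor\frac a{12}\log_{16}m\Big\rfloor,\qquad k=16^\ell,\qquad N=km,\qquad T=[\ell]\times[m].$$
Then $m^{a/12}/16\le k\le m^{a/12}$.

**Lemma 8.** *There are $\ell$-element sets $e_1,\dots,e_N\subseteq T$ such that:*

- (i) *$L$ has maximum degree at most $6k\ell$;*
- (ii) *every $Y\subseteq[N]$ with $|Y|\le8m$ is expanding;*
- (iii) *there are at least $\frac12(16/e)^{\ell m}$ perfect matchings.*

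*Proof.* Let each $e_x$ consist of one uniformly random point from each row $\{i\}\times[m]$, with all choices independent. A fixed $m$-set $P\subseteq[N]$ is a perfect matching with probability $(m!/m^m)^\ell\ge e^{-\ell m}$. Condition on this event. The sets $e_x$ with $x\notin P$ remain independent and uniform. We show that (i) and (ii) hold with conditional probability $1-o(1)$.

For a fixed point of $T$, the number of $x\notin P$ such that $e_x$ contains it is binomial with mean at most $k$. By Chernoff's bound, it is at least $6k$ with probability at most $2^{-6k}$. Since $\ell m2^{-6k}=o(1)$, with probability $1-o(1)$ every point lies in at most $6k$ sets altogether. This gives (i).

Next fix $j$ indices outside $P$, where $1\le j\le2^{-12}m$, and reveal their $j\ell$ points one at a time. Each point repeats an earlier one with conditional probability at most $j/m$. So they cover fewer than $j\ell/2$ points with probability at most $2^{j\ell}(j/m)^{j\ell/2}$. The union bound over all such index sets is
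$$\sum_{1\le j\le2^{-12}m}\Big(\frac{ekm}{j}\Big)^j2^{j\ell}\Big(\frac jm\Big)^{j\ell/2}\le\sum_{j\ge1}\big(e\,2^{12-\ell}\big)^j=o(1).$$

Suppose none of these events occurs, and let $|Y|\le8m$. If at least half of $Y$ lies in $P$, then $Y$ covers at least $\ell|Y|/2$ points. Otherwise, $Y\setminus P$ has a subset of size
$$\min\{|Y\setminus P|,\lfloor2^{-12}m\rfloor\}\ge2^{-16}|Y|.$$
This subset covers at least $2^{-17}\ell|Y|=2\eta\ell|Y|$ points. This gives (ii).

Let $X$ be the number of perfect matchings, and let $\mathcal E$ be the event that (i) and (ii) hold. Summing over $P$ gives
$$\mathbb E[X\mathbf 1_{\mathcal E}]\ge\frac12\binom Nme^{-\ell m}\ge\frac12(16/e)^{\ell m}.$$
So some outcome satisfies all three properties. ∎

### 5.3 Proof of Theorem 2, part 1

Fix sets as in Lemma 8. Let $B$ be the random graph on $[N]$ with edge probability $p=\ell/m$.

The vertices of a clique in $G_B$ have distinct first coordinates. Since $\Gamma$ is triangle-free, the pairs of these coordinates that are not edges of $B$ form a triangle-free subgraph of $L$. We use this to define a family $\mathcal F$ of nonempty sets of pairs with two properties. First, $G_B$ is $K_a$-free whenever $E(B)$ contains no member of $\mathcal F$. Second,
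$$\sum_{S\in\mathcal F}p^{|S|}=o(m).\tag{9}$$

*Case $a=3$.* For each triple in $[N]$, include every nonempty subset of its three pairs such that the remaining pairs are edges of $L$. The first property is immediate. With $\Delta=6k\ell$ and $Np=k\ell$, the sum in (9) is at most
$$N^3p^3+N^2\Delta p^2+N\Delta^2p=O(k^3\ell^3)=O(m^{3/4}\log^3m).$$

*Case $a\ge10$.* Include every set of at least $a(a-2)/4$ pairs inside an $a$-element subset of $[N]$. The first property follows from Mantel's theorem, since $\binom a2-a^2/4=a(a-2)/4$. The sum in (9) is $O_a\big((Np^{(a-2)/4})^a\big)$. This is $o(1)$, because $1+a/12<(a-2)/4$.

Let $\mathcal A$ be the event that $E(B)$ contains no member of $\mathcal F$. Harris's inequality [9] says that decreasing events are positively correlated. Together with (9) and the bound $1-x\ge e^{-2x}$ for $0\le x\le1/2$, it gives, for each perfect matching $P$,
$$\Pr(\mathcal A,\ P\text{ independent in }B)\ge(1-p)^{\binom m2}\prod_{S\in\mathcal F}(1-p^{|S|})\ge e^{-(\ell+1)m}.$$
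On the other hand,
$$\Pr(\alpha(B)\ge8m)\le\binom N{8m}e^{-p\binom{8m}2}\le16^{8\ell m}e^{-28\ell m}\le e^{-5\ell m}.$$
So with probability at least $\frac12e^{-(\ell+1)m}$, the event $\mathcal A$ holds, $\alpha(B)<8m$, and $P$ is independent in $B$.

Sum over all perfect matchings $P$. We find a graph $B$ satisfying $\mathcal A$ and $\alpha(B)<8m$ in which at least
$$\tfrac14e^{-m}(16/e^2)^{\ell m}\ge2^{\ell m}$$
perfect matchings are independent. Here we used $16/e^2>2$ and $\ell\to\infty$.

For this $B$, the graph $G_B$ is $K_a$-free. By Lemmas 7 and 8(ii), it has independence number $rm$ and at least $2^{\ell m}\ge(m^{a/48}/2)^m$ maximum independent sets.

Given a large $\alpha$, take $m=\lfloor\alpha/r\rfloor$ and add $\alpha-rm$ isolated vertices. The result has independence number $\alpha$ and at least $\alpha^{a\alpha/(50r)}$ maximum independent sets. For $4\le a\le9$, use the triangle-free graph. This proves part 1 with $c=1/(150r)$. ∎

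## 6. The remaining lower bounds

*Proof of Theorem 2, part 2.* Put $q=\lceil(s+1)/2\rceil$, so that $q\le s$. Split $n$ vertices into $q$ parts as equally as possible. Form a graph $J$ by joining each pair from different parts independently with probability $p=\frac12n^{-2/s}$.

Let $h=|V(H)|$. The complement $\overline H$ has minimum degree $s$, and hence at least $hs/2$ edges. So $J$ contains $\overline H$ as a subgraph with probability at most $n^hp^{hs/2}\le1/2$.

Let $X$ count the $q$-cliques of $J$. Since $n^jp^{\binom j2}=\Theta(n^{j(s+1-j)/s})$, grouping pairs of cliques by the size $j$ of their intersection gives
$$\mathbb EX=\Theta\big(n^{q(s+1-q)/s}\big),\qquad\frac{\operatorname{Var}X}{(\mathbb EX)^2}=O\Big(\sum_{j=2}^qn^{-j(s+1-j)/s}\Big)=o(1).$$
Also $q(s+1-q)=\lfloor(s+1)^2/4\rfloor\ge s(s+2)/4$.

By Chebyshev's inequality, some $J$ has no copy of $\overline H$ and has $\Omega_H(n^{(s+2)/4})$ cliques of size $q$. It has no larger clique, since it is $q$-partite. Its complement is the required graph. ∎

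*Proof of Theorem 2, part 3.* Let $H=bK_a$, and let $q$ be as above. By part 1, take a $K_a$-free graph $G_1$ with independence number $\alpha-q$. By (1), it has at most $(\alpha+1)^{a-1}\le n/2$ vertices. By part 2, take an $H$-free graph $G_2$ on $n-|V(G_1)|$ vertices.

Every $K_a$ in the disjoint union $G_1+G_2$ lies in $G_2$, so the union is $bK_a$-free. Its independence number is $\alpha$. For large $\alpha$, its number of maximum independent sets is at least
$$\Omega_H\big(n^{(s+2)/4}\big)\,(\alpha-q)^{ca(\alpha-q)}\ge n^{s/4}\alpha^{ca\alpha/2}.$$
Replacing $c$ by $c/2$ completes the proof. ∎

## 7. The remaining gaps

For $a\ge3$, the infimum of the exponents $C$ for which all $H$-free graphs satisfy $i(G)=O(n^C)\,\alpha^{O(\alpha)}$ lies between $(s+2)/4$ and $s$.

For $a=3$, the factor $\alpha^{\alpha/2}$ in Theorem 1 is tied to a classical Ramsey problem. By [6], a triangle-free $n$-vertex graph with maximum degree at most $d$ satisfies
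$$\log i(G)\ge\big(\tfrac12+o_d(1)\big)\frac{n\log^2d}{d}.$$
Neighbourhoods in such a graph are independent, so we may take $d=\alpha$. Since $n=O(\alpha^2)$, a bound $i(G)\le n^{O(1)}\alpha^{(\gamma+o(1))\alpha}$ for triangle-free graphs would imply
$$R(3,k)\le(2\gamma+o(1))\frac{k^2}{\log k}.$$
Our value $\gamma=1/2$ recovers Shearer's bound [12], and any smaller value would improve it.
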